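\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[A sharp Garden of Eden theorem]{A sharp Garden of Eden theorem for principal algebraic actions}
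\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a countably infinite Abelian group. We determine all $f\in\Z[\Gamma]$ for which the principal algebraic dynamical system $X_f$ satisfies the Garden of Eden theorem. Call a coset of the annihilator of an infinite virtually cyclic subgroup of $\Gamma$ a wall. The Moore property holds if and only if $f$ is not a zero-divisor and either $\Gamma$ has rank at most $2$ or the zero-set of $f$ in $\widehat\Gamma$ is covered by finitely many walls. If $f$ is not a zero-divisor, the Myhill property holds if and only if this zero-set contains no wall. We also prove the Garden of Eden theorem for every weakly expansive polynomial over a locally polycyclic-by-finite group. Neither result requires $X_f$ to be connected. Both extend a theorem of Ceccherini-Silberstein, Coornaert, and Li.
\end{abstract}
\maketitle
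\tableofcontents

\section{Introduction}

Let a countably infinite group $\Gamma$ act continuously on a compact metric space $X$. Points $x,y\in X$ are \emph{homoclinic} when the distance between $\gamma x$ and $\gamma y$ tends to $0$ as $\gamma\to\infty$. A map defined on $X$ is \emph{pre-injective} if it never identifies two distinct homoclinic points. An \emph{endomorphism} of the system is a continuous $\Gamma$-equivariant map $\tau\colon X\to X$. The system has the \emph{Moore property} if all its surjective endomorphisms are pre-injective, the \emph{Myhill property} if all its pre-injective endomorphisms are surjective, and the \emph{Moore-Myhill property} if it has both. The classical Garden of Eden theorem says that full shifts with finite alphabet have the Moore-Myhill property. It is due to Moore \cite{moore} and Myhill \cite{myhill} for $\Z^d$, and to Ceccherini-Silberstein, Mach\`i, and Scarabotti \cite{CMS} for amenable groups.

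For $f\in\Z[\Gamma]$, let $X_f$ be the Pontryagin dual of $M_f:=\Z[\Gamma]/\Z[\Gamma]f$. With its natural $\Gamma$-action, this is the \emph{principal algebraic dynamical system} defined by $f$. When $X_f$ is expansive, the Moore-Myhill property was proved by Ceccherini-Silberstein and Coornaert \cite{CC} for $\Gamma$ Abelian and $X_f$ connected, and by Li \cite{Li} for all amenable $\Gamma$. Ceccherini-Silberstein, Coornaert, and Li \cite{CCL} then treated some non-expansive systems. Let $\CC_0(\Gamma)$ be the space of real functions on $\Gamma$ that vanish at infinity. They call $f$ \emph{weakly expansive} if
\begin{enumerate}[{\rm (we-1)}]
\item the map $v\mapsto fv$ is injective on $\CC_0(\Gamma)$, and
\item $f\omega=1_\Gamma$ for some $\omega\in\CC_0(\Gamma)$.
\end{enumerate}
Their main result \cite[Theorem 1.2]{CCL} is that $X_f$ has the Moore-Myhill property if $\Gamma$ is Abelian, $f$ is weakly expansive, and $X_f$ is connected. They obtain the same conclusion for irreducible atoral $f\in\Z[\Z^d]$ satisfying (we-1) \cite[Theorem 1.5]{CCL}.

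We replace these sufficient conditions by necessary and sufficient ones. Call $f$ \emph{regular} if it is neither a left nor a right zero-divisor in $\Z[\Gamma]$. For Abelian $\Gamma$, put $\rk\Gamma:=\dim_\Q(\Q\otimes\Gamma)$, let $\widehat\Gamma$ be the group of homomorphisms from $\Gamma$ to the unit circle $\Sb\subset\C$, and let
\[
Z(f):=\Big\{\theta\in\widehat\Gamma:\sum_\gamma f_\gamma\theta(\gamma)=0\Big\}.
\]

\begin{definition}
A \emph{wall} in $\widehat\Gamma$ is a coset of the annihilator of an infinite virtually cyclic subgroup of $\Gamma$. A subset of $\widehat\Gamma$ is \emph{flat} if it is covered by finitely many walls.
\end{definition}

\begin{theorem}[Garden of Eden theorem over Abelian groups]\label{t:abelian}
Let $\Gamma$ be a countably infinite Abelian group and $f\in\Z[\Gamma]$.
\begin{enumerate}[{\rm (1)}]
\item $X_f$ has the Moore property if and only if $f$ is regular and either $\rk\Gamma\le2$ or $Z(f)$ is flat.
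\item If $f$ is regular, then $X_f$ has the Myhill property if and only if $Z(f)$ contains no wall.
\end{enumerate}
\end{theorem}

This decides the Moore-Myhill property for every $f$. For Laurent polynomials it takes the following form.

\begin{corollary}\label{c:Zd}
Let $f$ be a nonzero element of $R_d:=\Z[\Z^d]=\Z[u_1^{\pm1},\dots,u_d^{\pm1}]$, where $d\ge1$.
\begin{enumerate}[{\rm (1)}]
\item If $d\le2$, then $X_f$ has the Moore property. If $d\ge3$, it has the Moore property if and only if $f$ satisfies {\rm (we-1)}.
\item $X_f$ has the Myhill property if and only if $f$ has no factor $g(u^n)$, where $n\in\Z^d\setminus\{0\}$ and $g$ is a one-variable integer polynomial with a root in $\Sb$.
\end{enumerate}
\end{corollary}

For instance, the Garden of Eden theorem holds over $\Z^2$ for $3-u_1-u_1^{-1}-u_2-u_2^{-1}$, which is toral and violates (we-1). It fails for the irreducible atoral polynomial $2-u_1-u_2-u_3$ (see Section \ref{s:final}).

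The second theorem removes connectedness from \cite[Theorem 1.2]{CCL} and allows noncommutative groups. A group is \emph{locally polycyclic-by-finite} if each of its finitely generated subgroups is polycyclic-by-finite. All nilpotent groups are examples.

\begin{theorem}[Garden of Eden theorem for weakly expansive polynomials]\label{t:we}
Let $\Gamma$ be a countably infinite locally polycyclic-by-finite group and let $f\in\Z[\Gamma]$ be weakly expansive. Then $X_f$ has the Moore-Myhill property.
\end{theorem}

The system $X_f$ is a \emph{harmonic model} if $\sum_\gamma f_\gamma=0$, $f_\gamma=f_{\gamma^{-1}}\le0$ for $\gamma\ne1_\Gamma$, and $\supp(f)$ generates $\Gamma$. The following extends \cite[Corollary 1.4]{CCL}.

\begin{corollary}[Garden of Eden theorem for harmonic models]\label{c:harmonic}
Every harmonic model over an infinite polycyclic-by-finite group $\Gamma$ has the Moore property. It has the Myhill property if and only if $\Gamma$ is not virtually $\Z$.
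\end{corollary}

The proofs in \cite{CCL} rest on the fact that all endomorphisms are affine. This is false in our setting: for $f=2$ the endomorphisms are the cellular automata on two symbols. Our substitute, Theorem \ref{t:rigid}, attaches to each endomorphism $\tau$ a linear part $\lambda$ on the identity component and controls the nonlinear remainder. The use of van Kampen's lifting theorem together with an $\ell^2$ zero-divisor argument comes from the work of Bhattacharya \cite{B} and Bhattacharya and Ward \cite{BW} on connected groups. Theorem \ref{t:reduction} then transfers surjectivity and pre-injectivity between $\tau$ and $\lambda$, using Li's results for the group of components.

For Theorem \ref{t:we}, the remaining linear problem is solved by homological duality. For Theorem \ref{t:abelian}, it is solved by studying Fourier transforms of measures on curved parts of $Z(f)$. This way of producing homoclinic points is due to Lind and Schmidt \cite[Section 7]{LS}, and its relation to (we-1) to Linnell and Puls \cite{LP}.

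Section \ref{s:background} collects the results we quote. Sections \ref{s:rigid} and \ref{s:reduction} contain the reduction to linear maps, and Section \ref{s:we} the proof of Theorem \ref{t:we}. Section \ref{s:zero} studies zero-sets, and Section \ref{s:abelian} proves Theorem \ref{t:abelian} and the two corollaries. The last section gives examples and states what we leave open.

\section{Background material and preliminaries}\label{s:background}

\subsection{Principal algebraic dynamical systems}\label{ss:principal}
Let $\T:=\R/\Z$, and let $\pi\colon\R^\Gamma\to\T^\Gamma$ be reduction modulo $1$. The shift is given by $(\gamma x)_\eta=x_{\gamma^{-1}\eta}$, the involution by $(r^*)_\gamma=r_{\gamma^{-1}}$, and the pairing of $\Z[\Gamma]$ with $\T^\Gamma$ by $\langle r,x\rangle=\sum_\gamma r_\gamma x_\gamma$. Thus
\[
(xr^*)_\gamma=\sum_\eta r_\eta x_{\gamma\eta}=\langle r,\gamma^{-1}x\rangle
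\qquad\text{and}\qquad X_f=\{x\in\T^\Gamma:xf^*=0\}.
\]
If $\Gamma$ acts by automorphisms on a compact metrizable Abelian group $K$, we write $K^\circ$ for the identity component, $K[n]$ for the kernel of multiplication by $n$, and $\Delta(K)$ for the group of points homoclinic to $0$. For a closed invariant subgroup $K\subset\T^\Gamma$ one has $\Delta(K)=K\cap\pi(\CC_0(\Gamma))$, and we put $\Delta^2(K):=K\cap\pi(\ell^2(\Gamma))$.

Suppose that a subgroup $\Gamma_0$ contains $\supp(f)$, and let $Q:=\Z[\Gamma_0]/\Z[\Gamma_0]f$. Then
\begin{equation}\label{e:induced}
M_f=\bigoplus_{\gamma\Gamma_0\in\Gamma/\Gamma_0}\gamma Q,
\end{equation}
and $X_f$ is a product of copies of $\widehat Q$, one on each left coset. If $\Gamma_0$ is polycyclic-by-finite, then $\Z[\Gamma_0]$ is Noetherian by Hall's theorem \cite{Hall}. In that case the $\Z$-torsion submodule of $M_f$ is finitely generated, and so has finite exponent.

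\subsection{Entropy}
Let $\Gamma$ be infinite and amenable. We write $h$ for topological entropy, and $h(N):=h(\widehat N)$ for a countable left $\Z[\Gamma]$-module $N$. We use the following facts.
\begin{enumerate}[{\rm (E1)}]
\item $h(N)=h(N')+h(N/N')$ for every submodule $N'\subset N$ \cite[Corollary 6.3]{Li-annals}.
\item (Peters' formula; see \cite[Section 4]{LT}.) One has
\[
h(N)=\sup_E\lim_\Phi\frac1{|\Phi|}\log\Big|\sum_{\gamma\in\Phi}\gamma E\Big|,
\]
where $E$ runs over the nonempty finite subsets of $N$ and the finite set $\Phi\subset\Gamma$ becomes more and more right invariant.
\item If $f$ is regular, then $h(M_f)<\infty$, and multiplication by $f$ on either side is injective on $\ell^2(\Gamma)$ \cite[Theorem 4.11]{CL}.
\end{enumerate}
Applying (E2) coset by coset shows that a module induced from a module of positive entropy over a subgroup has positive entropy. Restriction to a subgroup of finite index multiplies entropy by the index.

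\subsection{The expansive case}
Full shifts with finite alphabet have the weak specification property, and this property passes to factors. The following is therefore a special case of \cite[Theorem 1.3, Proposition 3.1, and Theorem 3.3]{Li}.

\begin{theorem}[Li]\label{t:Li}
Let $\Gamma$ be amenable, and let $Y$ and $U$ be expansive algebraic dynamical systems that are factors of full shifts with finite alphabet.
\begin{enumerate}[{\rm (1)}]
\item $Y$ has the Moore-Myhill property.
\item Every nonempty proper closed invariant subset of $Y$ has entropy less than $h(Y)$.
\item If $h(U)=h(Y)$, then every pre-injective continuous equivariant map $U\to Y$ is surjective.
\end{enumerate}
\end{theorem}

\section{Partial topological rigidity}\label{s:rigid}

In this section and the next, $\Gamma$ is countably infinite and locally polycyclic-by-finite, hence amenable, and $f$ is regular. We write $X:=X_f$ and $M:=M_f$. Let $T$ be the $\Z$-torsion submodule of $M$, and fix $m\ge1$ with $mT=0$. Then $X^\circ=T^\perp=mX$. Put $Y:=X/X^\circ=\widehat T$, and denote the quotient map by $x\mapsto\bar x$.

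\subsection{The group of components}
The group $\Delta(X[m])$ consists of the finitely supported points of $X[m]$. Let $U$ be its closure.

\begin{lemma}\label{l:components}
The systems $Y$ and $U$ are expansive factors of full shifts with finite alphabet, and $h(U)=h(Y)$. Moreover, $\Delta(Y)$ is dense in $Y$, and $\Delta(X^\circ)$ is torsion-free.
\end{lemma}

\begin{proof}
If $g+\Z[\Gamma]f\in T$, then $mg=qf$ for a unique $q\in\Z[\Gamma]$, and $g\in\Z[\Gamma]f$ if and only if $m$ divides $q$. So $g\mapsto q\bmod m$ embeds $T$ in $(\Z/m\Z)[\Gamma]$. Dually, $Y$ is a quotient group of the full shift $(\Z/m\Z)^\Gamma$, and in particular $\Delta(Y)$ is dense. A finite generating set of $T$ embeds $Y$ in a full shift with finite alphabet, so $Y$ is expansive.

Let $\Gamma_0$ be the subgroup generated by $S:=\supp(f)$. The module $\Delta(X[m])$ is generated by its elements supported in $\Gamma_0$. Since $\Z[\Gamma_0]$ is Noetherian, it is generated by finitely many points $z_1,\dots,z_k$. The subshift $U$ is then the image of $((\Z/m\Z)^\Gamma)^k$ under $(c_i)\mapsto\sum_ic_iz_i$.

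Let $\Phi\subset\Gamma$ be finite, and put $\partial\Phi:=\Phi S^{-1}S\setminus\Phi$. If a point of $X[m]$ vanishes on $\partial\Phi$, then its restriction to $\Phi$, extended by zero, lies in $U$. Hence $U|_\Phi$ has index at most $m^{|\partial\Phi|}$ in $X[m]|_\Phi$. Using (E1) and (E3), we get
\[
h(U)=h(X[m])=h(X)-h(mX)=h(Y).
\]

Finally, a point of $\Delta(X^\circ)$ of order $n\ge2$ would have finite support, and sums of disjoint translates of it would give $h(X^\circ[n])>0$. But $nX^\circ=X^\circ$, so $h(X^\circ[n])=0$ by (E1) and (E3).
\end{proof}

Let $P\subset M$ be the subgroup generated by $T$ and by all elements with infinite stabilizer in $\Gamma$. It is a submodule. Put $H:=P^\perp\subset X^\circ$. If $a\in M$ has infinite stabilizer and $\delta\in\Delta(X)$, then $\langle a,\delta\rangle=\langle a,\gamma\delta\rangle$ for infinitely many $\gamma$, so
\begin{equation}\label{e:stab}
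\langle a,\delta\rangle=0.
\end{equation}

\begin{lemma}\label{l:H}
One has $\Delta(X^\circ)\subset H$ and $h(X/H)=h(Y)$.
\end{lemma}

\begin{proof}
The inclusion follows from \eqref{e:stab}. If $\Lambda\subset\Gamma$ is an infinite subgroup, then right F{\o}lner sets $\Phi$ meet only $o(|\Phi|)$ left cosets of $\Lambda$. So $\T^{\Gamma/\Lambda}$, the dual of $\Z[\Gamma/\Lambda]$, has zero entropy. The module $P/T$ is a sum of quotients of such modules. By (E1) and (E2), $h(P/T)=0$ and $h(P)=h(T)$.
\end{proof}

\subsection{The linear part of an endomorphism}

\begin{theorem}\label{t:rigid}
Let $\tau$ be an endomorphism of $X$. There are $r,s\in\Z[\Gamma]$ with $mfr=sf$ such that the following hold.
\begin{enumerate}[{\rm (1)}]
\item The formula $\lambda(w):=wr^*$ defines a group endomorphism of $X^\circ$.
\item $\tau(x+w)=\tau(x)+\lambda(w)$ for all $x\in X$ and $w\in H$.
\item For each $\delta\in\Delta(X[m])$ there is a finite set $\Omega\subset\Gamma$ such that $\tau(x+\delta)-\tau(x)$ depends only on $x|_\Omega$. This difference lies in $\Delta^2(X)$ for all $x\in X$.
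\end{enumerate}
\end{theorem}

We call $\lambda$ the \emph{linear part} of $\tau$.

\begin{proof}
Put $\phi(x):=\tau(x)_{1_\Gamma}$, so that $\tau(x)_\gamma=\phi(\gamma^{-1}x)$. By van Kampen's theorem \cite{vK}, every continuous map $X^\circ\to\T$ is the sum of a unique character and a map that lifts continuously to $\R$. Let $\ell(x)\in M/T$ be the character attached in this way to $w\mapsto\phi(x+w)$. Uniformly close maps have the same character. So $\ell$ is locally constant, and it descends to a locally constant function on $Y$.

The character attached to $w\mapsto\tau(x+w)_\gamma$ is $c(x)_\gamma:=\gamma\ell(\gamma^{-1}x)$. Since $\tau$ takes values in $X$,
\begin{equation}\label{e:c}
\sum_\eta f_\eta\,c(x)_{\gamma\eta}=0\qquad\text{for all }\gamma\in\Gamma.
\end{equation}
Suppose that $\bar x$ and $\bar x'$ are homoclinic in $Y$. Then $c(x)-c(x')$ has finite support. Composing it with any homomorphism $M/T\to\Q$ gives an element $g\in\Q[\Gamma]$ with $gf^*=0$, so $g=0$. Such homomorphisms separate the points of $M/T$, and therefore $\ell(x)=\ell(x')$. As $\Delta(Y)$ is dense, $\ell$ is constant.

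Let $r\in\Z[\Gamma]$ represent this constant. By \eqref{e:c}, the class of $fr$ lies in $T$, so $mfr=sf$ for some $s\in\Z[\Gamma]$. For $x\in X$ we get $(mx)r^*f^*=xf^*s^*=0$. Thus $w\mapsto wr^*$ maps $X^\circ=mX$ into $X$, and by connectedness into $X^\circ$. This proves (1).

The map $\phi-\langle r,\cdot\rangle$ lifts to $\R$ on each component of $X$. Extend such a lift to a continuous real function on $X$. On some clopen neighborhood of the component, the extension differs modulo $1$ from $\phi-\langle r,\cdot\rangle$ by less than $1/4$, so there is a lift on that neighborhood. By compactness we may partition $X$ into finitely many clopen sets carrying lifts. We obtain a continuous function $\psi\colon X\to\R$ with
\begin{equation}\label{e:normal}
\tau(x)_\gamma=(xr^*)_\gamma+\psi(\gamma^{-1}x)\pmod 1.
\end{equation}

Put $\kappa(x):=\sum_\eta f_\eta\psi(\eta^{-1}x)$. From $\tau(x)f^*=0$ we get $\kappa(x)=-\langle fr,x\rangle$ modulo $1$, so $\kappa$ takes values in $\frac1m\Z$. It is therefore invariant under an open subgroup of $X$. Write $e_a(x):=\exp(2\pi i\langle a,x\rangle)$ for $a\in M$, and take Fourier coefficients with respect to these characters. Then $\widehat\kappa$ has finite support $E\subset T$, and
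\[
\widehat\kappa(a)=\sum_\eta f_\eta\widehat\psi(\eta^{-1}a).
\]
If $a$ has finite stabilizer, then $\xi_\gamma:=\widehat\psi(\gamma a)$ is square-summable and $(f\xi)_\gamma=\widehat\kappa(\gamma a)$. If moreover $a\notin\Gamma E$, then $\xi=0$ by (E3). Hence $\widehat\psi(a)\ne0$ only if $a\in\Gamma E$ or $a$ has infinite stabilizer. In particular $\widehat\psi$ is supported in $P$, so $\psi$ is $H$-invariant. With \eqref{e:normal}, this proves (2).

Let $\delta\in\Delta(X[m])$. The set $E_\delta:=\{a\in\Gamma E:\langle a,\delta\rangle\ne0\}$ is finite, and its elements have finite stabilizers by \eqref{e:stab}. We have
\[
\psi(\gamma^{-1}(x+\delta))-\psi(\gamma^{-1}x)=\sum_{a\in E_\delta}\widehat\psi(\gamma^{-1}a)\,(e_a(\delta)-1)\,e_a(x),
\]
because both sides are continuous in $x$ and, by \eqref{e:stab}, have the same Fourier coefficients. The right-hand side is square-summable in $\gamma$. It depends on $x$ only through the finitely many characters in $E_\delta$. Since $\delta r^*$ has finite support, (3) follows from \eqref{e:normal}.
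\end{proof}

\section{Reduction to the linear part}\label{s:reduction}

An endomorphism $\tau$ of $X$ maps components into components, so it induces an endomorphism $\bar\tau$ of $Y$.

\begin{theorem}\label{t:reduction}
Let $\tau$ be an endomorphism of $X$ with linear part $\lambda$.
\begin{enumerate}[{\rm (1)}]
\item If $\tau$ is surjective, then $h(\ker\lambda)=0$. If in addition $H=X^\circ$, then $\lambda$ is surjective.
\item If $\tau$ is surjective and $\lambda$ is pre-injective, then $\tau$ is pre-injective.
\item If $\tau$ is pre-injective, then $\lambda$ is pre-injective and $\bar\tau$ is surjective.
\item If $\tau$ is pre-injective, $\lambda$ is surjective, and $H=X^\circ$, then $\tau$ is surjective.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $W:=X^\circ/\lambda(X^\circ)$. The map $q\colon X\to Y\times W$ given by $q(x):=(\bar x,\,mx+\lambda(X^\circ))$ is surjective, because $mX^\circ=X^\circ$. By Theorem \ref{t:rigid}(2), $q\circ\tau$ induces a continuous equivariant surjection
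\[
\sigma\colon X/H\to Y\times W.
\]
Lemma \ref{l:H} gives $h(Y)+h(W)\le h(Y)$. Hence $h(\ker\lambda)=h(W)=0$ by (E1) and (E3). If $H=X^\circ$, then $\sigma^{-1}(Y\times\{0\})$ is a closed invariant subset of $Y$ with entropy at least $h(Y)$. By Theorem \ref{t:Li}(2) it is all of $Y$, so $W=0$.

(2) The map $\bar\tau$ is surjective, hence pre-injective by Theorem \ref{t:Li}(1). Suppose that $\tau(x+\delta)=\tau(x)$ with $\delta\in\Delta(X)$. Then $\bar\delta=0$, so $\delta\in\Delta(X^\circ)\subset H$. Thus $\lambda(\delta)=0$, and $\delta=0$.

(3) The first assertion follows from Theorem \ref{t:rigid}(2) and the inclusion $\Delta(X^\circ)\subset H$. Put $D:=\Delta^2(X^\circ)$. By (E3), the rule $\pi(v)\mapsto vf^*+\Z[\Gamma]f^*$, for $v\in\ell^2(\Gamma)$, embeds the module $D$ in $M_{f^*}$, and so $h(D)<\infty$. Since $\lambda$ maps $D$ injectively into itself, (E1) gives
\begin{equation}\label{e:coker}
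h(D/\lambda(D))=0.
\end{equation}

Suppose that $\bar\tau$ is not surjective. By Lemma \ref{l:components} and Theorem \ref{t:Li}(3), the map $U\to Y$, $z\mapsto\bar\tau(\bar z)$, is not pre-injective. So there are $z\in U$ and a nonzero $\delta\in\Delta(X[m])$ such that
\[
w:=\tau(z+\delta)-\tau(z)\in X^\circ.
\]
Let $\Omega$ be as in Theorem \ref{t:rigid}(3). Then $w\in D$, and we may replace $z$ by a finitely supported point of $U$ with the same restriction to $\Omega$. After doing so, enlarge $\Omega$ to contain the supports of $z$ and $\delta$.

Every finite set $\Phi\subset\Gamma$ contains a set $B$ with $|B|\ge|\Phi|/|\Omega|^2$ such that the translates $\beta\Omega$, $\beta\in B$, are pairwise disjoint. Apply (E2) to the image of $\{0,w\}$ in $D/\lambda(D)$. By \eqref{e:coker}, some such $B$ has distinct subsets $J,J'$ with
\[
\sum_{\beta\in J}\beta w-\sum_{\beta\in J'}\beta w=\lambda(w')\qquad\text{for some }w'\in D.
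\]
For $I\subset B$ put $x_I:=\sum_{\beta\in B}\beta z+\sum_{\beta\in I}\beta\delta$. If $\beta\in B\setminus I$, then $\beta^{-1}x_I$ agrees with $z$ on $\Omega$, so $\tau(x_I+\beta\delta)-\tau(x_I)=\beta w$. By induction, $\tau(x_I)=\tau(x_\varnothing)+\sum_{\beta\in I}\beta w$. Therefore
\[
\tau(x_J)=\tau(x_{J'})+\lambda(w')=\tau(x_{J'}+w').
\]
Pre-injectivity gives $w'=x_J-x_{J'}$. This is a nonzero torsion element of $\Delta(X^\circ)$, contrary to Lemma \ref{l:components}.

(4) By (3), the image of $\tau$ meets every coset of $X^\circ$. By Theorem \ref{t:rigid}(2), it is a union of such cosets.
\end{proof}

\section{Proof of Theorem \ref{t:we}}\label{s:we}

Let $\Gamma$ be polycyclic-by-finite and $A:=\Q[\Gamma]$. Call a finitely generated left $A$-module $C$ \emph{small} if $\Hom_A(C,A)=\Ext^1_A(C,A)=0$. We need the known fact that \emph{submodules of small modules are small}. To see this, note that by Shapiro's lemma the groups $\Ext^i_A(C,A)$ do not change when $\Gamma$ is replaced by a subgroup of finite index. So we may assume that $\Gamma$ is poly-$\Z$. Then $A$ is an iterated skew Laurent extension of $\Q$. It is Auslander regular, since this property is preserved by Ore extensions \cite{Ek} and by localization. Over such a ring, the grade $\min\{i:\Ext^i_A(C,A)\ne0\}$ does not decrease on passing to a submodule \cite{Bj}.

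\begin{lemma}\label{l:duality}
Let $\Gamma$ be locally polycyclic-by-finite and $A:=\Q[\Gamma]$. Let $f\in\Z[\Gamma]$ be regular, and let $r,s\in A$ satisfy $fr=sf$. Then right multiplication by $r$ is injective on $A/Af$ if and only if left multiplication by $s$ is injective on $A/fA$.
\end{lemma}

\begin{proof}
Decomposing along the cosets of the subgroup generated by the supports of $f$, $r$, and $s$, we may assume that $\Gamma$ is polycyclic-by-finite. The two implications are exchanged by replacing $(f,r,s)$ with $(f^*,s^*,r^*)$. So it suffices to treat the case where $s$ is injective on $A/fA$.

Let $V:=A/Af$, and let $\rho\colon V\to V$ be right multiplication by $r$. The resolution
\begin{equation}\label{e:res}
0\longrightarrow A\xrightarrow{\ \cdot f\ }A\longrightarrow V\longrightarrow0
\end{equation}
shows that $\Hom_A(V,A)=0$ and $\Ext^1_A(V,A)=A/fA$. On the latter, $\rho$ induces left multiplication by $s$.

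Since $V$ is Noetherian, there is $n\ge1$ with $K:=\ker\rho^n=\ker\rho^{2n}$. Then $K\cap\rho^n(V)=0$, so $K$ embeds in $C:=V/\rho^n(V)$. Both $C$ and $\rho^n(V)$ are quotients of $V$, so neither has a nonzero homomorphism to $A$. Consequently the map $\Ext^1_A(C,A)\to\Ext^1_A(V,A)$ is injective. Its image is killed by $s^n$, so $\Ext^1_A(C,A)=0$.

Thus $C$ is small, and so is $K$. Applying $\Hom_A(K,\cdot)$ to \eqref{e:res} gives $\Hom_A(K,V)=0$. Since $K\subset V$, we conclude that $K=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:we}]
The element $f$ is regular: $fg=0$ implies $g=0$ by (we-1), and $gf=0$ implies $g=gf\omega=0$. By \cite[Theorem 3.9]{CCL} and its proof, which apply to all countable groups, $\Delta(X)$ is dense in $X$, and
\[
\pi(v)\mapsto vf^*+\Z[\Gamma]f^*\qquad(v\in\CC_0(\Gamma))
\]
is an isomorphism from $\Delta(X)$ onto $M_{f^*}$. Density and \eqref{e:stab} give $H=X^\circ$.

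Let $\tau$ be an endomorphism, and let $r,s,\lambda$ be as in Theorem \ref{t:rigid}. By Theorem \ref{t:reduction}, it suffices to show that $\lambda$ is surjective if and only if it is pre-injective. Put $A:=\Q[\Gamma]$.

The map $\lambda$ is surjective if and only if $m\lambda$ is. The dual of $m\lambda$ is right multiplication by $mr$ on the torsion-free module $M/T$. So $\lambda$ is surjective if and only if right multiplication by $mr$ is injective on $\Q\otimes M=A/Af$.

On the other hand, $\Delta(X^\circ)$ is torsion-free and contains $m\Delta(X)$. So $\lambda$ is pre-injective if and only if $m\lambda$ is injective on
\[
\Q\otimes\Delta(X^\circ)=\Q\otimes\Delta(X)\cong A/Af^*.
\]
Since $v(mr)^*f^*=vf^*s^*$, the map $m\lambda$ acts there as right multiplication by $s^*$. The involution turns it into left multiplication by $s$ on $A/fA$. Lemma \ref{l:duality}, applied to $f(mr)=sf$, completes the proof.
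\end{proof}

\section{Zero-sets and homoclinic points}\label{s:zero}

In this section $\Gamma=\Z^d$ with $d\ge1$. For an ideal $I\subset R_d$, let $X_I$ be the dual of $R_d/I$, and let $Z(I)\subset\Sb^d$ be the set of common zeros of $I$.

\subsection{Walls and cells}\label{ss:walls}
The walls of $\Sb^d$ are the sets $\{z:z^n=c\}$ with $n\in\Z^d\setminus\{0\}$ and $c\in\Sb$. Each is a finite disjoint union of connected walls. A monomial change of variables takes any given connected wall to the form $\{z_1=c\}$. If a nonzero $g\in R_d$ vanishes there, then $c$ is algebraic and its minimal polynomial in $\Z[u_1]$ divides $g$. In particular, an irreducible $g$ whose zero-set contains a wall is, up to a unit and a change of variables, a polynomial in $u_1$. Its zero-set is then flat.

Being real algebraic, $Z(I)$ is a finite union of \emph{cells}, by which we mean images of semialgebraic real-analytic embeddings $z\colon(0,1)^k\to\Sb^d$ \cite[Section 2.9]{BCR}. For a cell we write $z_j=e^{it_j}$, where $t\colon(0,1)^k\to\R^d$ is an analytic embedding.

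An irreducible $g\in R_d$ is \emph{atoral} if some $a\notin(g)$ vanishes on $Z(g)$, and \emph{toral} otherwise. Lind, Schmidt, and Verbitskiy \cite[Lemma 2.6 and Theorem 3.2]{LSV} proved the following:
\begin{itemize}
\item if $a,b\in R_d$ are coprime, then $\dim Z(a,b)\le d-2$;
\item if $g$ is atoral, then $\Delta(X_g)$ is dense in $X_g$;
\item if $g$ is toral, then $Z(g)$ contains a cell of dimension $d-1$.
\end{itemize}

\begin{lemma}\label{l:decay}
Let $z=e^{it}$ parametrize a cell that is not contained in a wall. Then the image of $t$ lies in no affine hyperplane. Moreover, for every smooth compactly supported $\varphi\colon(0,1)^k\to\C$,
\[
\mu^\varphi_n:=\int z(y)^n\varphi(y)\,dy\longrightarrow0\qquad\text{as }n\to\infty\text{ in }\Z^d.
\]
\end{lemma}

\begin{proof}
By hypothesis, $k\ge1$ and $t_1,\dots,t_d$ are linearly independent over $\Q$ modulo constants. Their Jacobian matrix has rank $k$. Under these conditions, Ax's theorem \cite[Theorem 3]{Ax} says that $\C(t_1,\dots,t_d,z_1,\dots,z_d)$ has transcendence degree at least $d+k$ over $\C$. The $z_j$ are algebraic functions of $k$ variables, so the $t_j$ are algebraically independent. This proves the first assertion.

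A connected real-analytic submanifold of $\R^d$ that lies in no affine hyperplane is of finite type. The Fourier transform of a smooth compactly supported density on such a submanifold tends to $0$ at infinity \cite[Chapter VIII, \S3.2]{Stein}. This is the second assertion.
\end{proof}

The sequence $v:=\re\mu^\varphi$ belongs to $\CC_0(\Z^d)$ and satisfies
\begin{equation}\label{e:mu}
(va^*)_n=\re\int z(y)^na(z(y))\varphi(y)\,dy\qquad(a\in R_d).
\end{equation}
The next lemma is a version of \cite[Theorem 2.2]{LP} with walls in place of arbitrary hyperplanes.

\begin{lemma}\label{l:unique}
There is a nonzero $v\in\CC_0(\Z^d)$ with $va^*=0$ for all $a\in I$ if and only if $Z(I)$ is not flat.
\end{lemma}

\begin{proof}
If $Z(I)$ is not flat, then one of its cells lies in no wall. Take $v=\re\mu^\varphi$ with $\int\varphi=1$ and use \eqref{e:mu}.

Conversely, suppose that $Z(I)$ is covered by finitely many walls $\{z^{n_j}=c_j\}$, and that $v\in\CC_0(\Z^d)$ satisfies $va^*=0$ for all $a\in I$. The distribution $\nu$ on $\Sb^d$ defined by $\nu(z^n)=v_n$ is annihilated by $I$, so it is supported in $Z(I)$. It has finite order, so it is annihilated by some power of $\prod_j(z^{n_j}-c_j)$. Since $|c_j|=1$, each factor acts injectively on the distributions whose Fourier coefficients tend to $0$. Hence $v=0$.
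\end{proof}

\subsection{Prime ideals}

\begin{proposition}\label{p:primes}
Let $g\in R_d$ be irreducible, and let $\pp\subset R_d$ be a non-principal prime ideal.
\begin{enumerate}[{\rm (1)}]
\item If $Z(g)$ contains a wall, then $\Delta(X_g)=0$.
\item If $Z(g)$ contains no wall, then $h(X_g)>0$ and $\Delta(X_g)$ is dense in $X_g$.
\item If $Z(\pp)$ is flat, which is automatic for $d\le2$, then $\Delta(X_\pp)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) (Compare \cite[Example 3.4]{LS}.) We may assume that $g\in\Z[u_1]$ and then, restricting points to lines, that $d=1$. Let $c\in\Sb$ be a root of $g^*$. Let $v\in\CC_0(\Z)$ with $\pi(v)\in X_g$, so that $b:=vg^*\in R_1$. Since $g^*(c)=0$, the sum $\sum_{|n|\le N}b_nc^n$ is a combination, with bounded coefficients, of the $v_j$ with $j$ at bounded distance from $\pm N$. Letting $N\to\infty$ gives $b(c)=0$. Hence $b=ag^*$ with $a\in R_1$. By Lemma \ref{l:unique}, $v=a$, so $\pi(v)=0$.

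(2) The entropy of $X_g$ is the logarithmic Mahler measure of $g$ \cite{LSW}. It vanishes only if $g$ is a unit times a cyclotomic polynomial in a monomial \cite{Boyd}, and in that case $Z(g)$ contains a wall. So $h(X_g)>0$.

For density, we may assume that $g$ is toral. Let $S\subset Z(g)$ be a cell of dimension $d-1$. It lies in no wall. Otherwise it would be open in a connected wall, and $g$ would vanish on that wall by analyticity. By Lemma \ref{l:decay} and \eqref{e:mu}, $\pi(\re\mu^\varphi)\in\Delta(X_g)$ for all $\varphi$. If $a\in R_d$ annihilates $\Delta(X_g)$, then $\re\int a(z(y))\varphi(y)\,dy\in\Z$ for all $\varphi$. So $a$ vanishes on $S$. Then $\dim Z(a,g)=d-1$, and $g$ divides $a$. This proves density.

(3) The ideal $\pp$ contains two coprime elements $a,b$. In particular $Z(\pp)$ is finite if $d\le2$. Let $v\in\CC_0(\Z^d)$ with $\pi(v)\in X_\pp$. Then $va^*,vb^*\in R_d$ and $(va^*)b^*=(vb^*)a^*$. So $a^*$ divides $va^*$ in $R_d$. Subtracting an element of $R_d$ from $v$, we may assume that $va^*=0$. For $p\in\pp$, the element $vp^*\in R_d$ is then killed by $a^*$, so it is zero. Lemma \ref{l:unique} gives $v=0$.
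\end{proof}

The following lemma accounts for the change of behavior in rank three.

\begin{lemma}\label{l:cut}
Let $d\ge3$, and let $F\in R_d$ be nonzero with $Z(F)$ not flat. Then there is $r\in R_d$, coprime to $F$, such that $Z(F,r)$ is not flat.
\end{lemma}

\begin{proof}
Choose an irreducible factor $g$ of $F$ with $Z(g)$ not flat. By Subsection \ref{ss:walls}, $Z(g)$ contains no wall. It suffices to find $a\notin(g)$ with $Z(g,a)$ not flat. Indeed, the ideal $(g,a)$ then lies in no principal prime ideal, so by prime avoidance it contains an element $r$ coprime to $F$. If $g$ is atoral, such an $a$ exists by definition.

Suppose that $g$ is toral. As in the preceding proof, $Z(g)$ contains a cell $S$ of dimension $d-1$ that lies in no wall. Permute the variables and shrink $S$ so that it is an analytic graph over an open subset $O$ of $\Sb^{d-1}$. We may take $O$ to be a ball in the coordinates $y_j\in\R$ defined by $z_j=(1+iy_j)/(1-iy_j)$, $j<d$.

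By Lemma \ref{l:decay} and analyticity, $O$ contains $d+1$ points over which the values of $t$ are affinely independent. Join them by a path in $O$, and approximate this path uniformly by a polynomial path $y\colon[0,1]\to O$ with rational coefficients. Affine independence is an open condition. So, for a good enough approximation, the analytic curve $C\subset S$ over this path lies in no wall. It therefore meets each wall at finitely many parameter values, and is not flat.

Along $C$, the coordinates $z_1,z_2$ are rational functions of one variable over $\Q(i)$. So some nonzero $a\in\Z[u_1,u_2]$ vanishes on $C$. Since $d-1\ge2$ and $O$ is open, $a$ does not vanish identically on $S$. Hence $a\notin(g)$.
\end{proof}

\subsection{Linear endomorphisms}
Let $Q$ be the cokernel of a square matrix $L$ over $R_d$ with determinant $F\ne0$. Then $FQ=0$, and
\begin{equation}\label{e:zd}
r\in R_d\text{ acts injectively on }Q\text{ if and only if }r\text{ is coprime to }F.
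\end{equation}
Indeed, suppose that $r$ is coprime to $F$ and that $ra=Lb$ for vectors $a,b$. Multiplying by the adjugate of $L$ shows that $r$ divides $Fb$, hence $b$, so $a$ lies in the image of $L$. Conversely, if $g$ is an irreducible factor of $F$, then the localization $Q_{(g)}$ is nonzero and of finite length, so $g$ does not act injectively. By \eqref{e:zd} and prime avoidance, every associated prime of $Q$ is generated by an irreducible factor of $F$.

\begin{proposition}\label{p:linear}
Let $Q$ and $F$ be as above, and let $\lambda$ be a continuous equivariant group endomorphism of $(\widehat Q)^\circ$.
\begin{enumerate}[{\rm (1)}]
\item Suppose that $d\le2$ or that $Z(F)$ is flat. If $h(\ker\lambda)=0$, then $\lambda$ is pre-injective.
\item Suppose that $Z(F)$ contains no wall. Then every nonzero element of $Q$ has trivial stabilizer in $\Z^d$. Moreover, if $\lambda$ is pre-injective, then it is surjective.
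\item Suppose that $Z(F)$ contains a wall. Then there is $g\in R_d$ such that the endomorphism of $\widehat Q$ dual to multiplication by $g$ is pre-injective and not surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
A finitely generated $R_d$-module $C$ has a finite filtration with quotients $R_d/\pp_j$, where the $\pp_j$ are prime. If all the groups $\Delta(X_{\pp_j})$ vanish, then so does $\Delta(\widehat C)$, by induction on the length. The dual $N$ of $(\widehat Q)^\circ$ is isomorphic to the submodule $nQ$ of $Q$, where $n\ge1$ kills the torsion of $Q$. In (1) and (2) we take $C:=N/\widehat\lambda(N)$, so that $\widehat C=\ker\lambda$.

(1) Each $\pp_j$ contains $F$, and $h(X_{\pp_j})=0$ by (E1). If $\pp_j$ is principal, then $\Delta(X_{\pp_j})=0$ by parts (1) and (2) of Proposition \ref{p:primes}. If it is not, the same holds by part (3). So $\Delta(\ker\lambda)=0$.

(2) For $k\in\Z^d\setminus\{0\}$, every irreducible factor of $u^k-1$ vanishes on a wall. So $u^k-1$ is coprime to $F$, and \eqref{e:zd} gives the first assertion.

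Suppose that $\lambda$ is not surjective. Then $\ker\widehat\lambda$ has an associated prime $(g)$, where $g$ is an irreducible factor of $F$. The module $N_{(g)}$ has finite length, and $\widehat\lambda$ is not injective on it. Hence $C_{(g)}\ne0$. By Nakayama's lemma, $C$ has a nonzero homomorphism to the fraction field of $R_d/(g)$, and after clearing denominators to $R_d/(g)$ itself. Dually, there is a nonzero continuous equivariant homomorphism $X_g\to\ker\lambda$. Since $\Delta(X_g)$ is dense by Proposition \ref{p:primes}(2), we get $\Delta(\ker\lambda)\ne0$.

(3) Some irreducible factor $g$ of $F$ vanishes on a wall, and $Z(g)$ is then flat. By \eqref{e:zd}, the dual of multiplication by $g$ is not surjective. Its kernel is the dual of $C:=Q/gQ$. Each prime in a filtration of $C$ is either $(g)$ or a non-principal prime containing $g$. By parts (1) and (3) of Proposition \ref{p:primes}, $\Delta(\widehat C)=0$.
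\end{proof}

\section{Proof of Theorem \ref{t:abelian} and of the corollaries}\label{s:abelian}

\begin{proof}[Proof of Theorem \ref{t:abelian}]
Suppose first that $f$ is not regular, say $kf^*=0$ with $0\ne k\in\Z[\Gamma]$. The torsion of $M_f$ has finite exponent (Subsection \ref{ss:principal}). So for every large prime $p$, the map $x\mapsto px$ is surjective on $X_f$ and kills the nonzero homoclinic point $\pi(k/p)$. The Moore property therefore fails.

From now on $f$ is regular. If $\Gamma$ is a torsion group, there are no walls, and $f$ is invertible in $\Q[\Gamma]$. Then $X_f^\circ=0$, and Theorem \ref{t:reduction} gives the Moore-Myhill property. So assume that $\rk\Gamma\ge1$.

Consider a finitely generated infinite subgroup $\Gamma_0=\Z^d\times G$ containing $\supp(f)$, with $G$ finite. The ring $\Z[\Gamma_0]$ is a free $R_d$-module of finite rank. So $Q:=\Z[\Gamma_0]/\Z[\Gamma_0]f$ is the cokernel of a square matrix over $R_d$, with nonzero determinant
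\[
F(z)=\prod_{\chi\in\widehat G}f(z,\chi).
\]
The set $Z(F)$ is the image of $Z(f)$ under the restriction map $\widehat\Gamma\to\Sb^d$. We claim:
\begin{enumerate}[{\rm (a)}]
\item if $Z(F)$ is flat, then $Z(f)$ is flat;
\item if $Z(F)$ contains a wall, then $Z(f)$ contains a wall;
\item the converses of (a) and (b) hold for all sufficiently large $\Gamma_0$.
\end{enumerate}
Claim (a) holds because preimages of walls are walls. For (b), if $F$ vanishes on a connected wall $W$, then so does some $f(\cdot,\chi)$, and the preimage of $W\times\{\chi\}$ in $\widehat\Gamma$ is a wall. For (c), let $\Gamma_0$ contain the finitely many virtually cyclic subgroups $\Lambda$ that define the walls in question. The image in $\Sb^d$ of a coset of $\Lambda^\perp$ is a coset of the annihilator of the infinite cyclic group $\Lambda\cap\Z^d$, so it is a wall.

Let $\tau$ be an endomorphism of $X_f$ with linear part $\lambda(w)=wr^*$. Take $\Gamma_0$ as in (c) and containing $\supp(r)$. By \eqref{e:induced}, $\lambda$ is a product of copies of an endomorphism $\lambda_0$ of $(\widehat Q)^\circ$. It is surjective, respectively pre-injective, if and only if $\lambda_0$ is. Moreover, the dual of $\ker\lambda$ is induced from the dual of $\ker\lambda_0$. So if $h(\ker\lambda)=0$, then $\ker\lambda_0$ has zero entropy under $\Z^d$.

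\emph{Sufficiency in} (1). Suppose that $\rk\Gamma\le2$ or that $Z(f)$ is flat, and let $\tau$ be surjective. Theorem \ref{t:reduction}(1) gives $h(\ker\lambda)=0$. By Proposition \ref{p:linear}(1), $\lambda$ is pre-injective. By Theorem \ref{t:reduction}(2), so is $\tau$.

\emph{Sufficiency in} (2). Suppose that $Z(f)$ contains no wall. Any nonzero $a\in M_f$ lies in $Q$ for a suitable $\Gamma_0$. Its stabilizer is contained in $\Gamma_0$ by \eqref{e:induced}, and it is finite by (b) and Proposition \ref{p:linear}(2). Hence $H=X_f^\circ$. Let $\tau$ be pre-injective. Then $\lambda$ is pre-injective by Theorem \ref{t:reduction}(3), and surjective by Proposition \ref{p:linear}(2). By Theorem \ref{t:reduction}(4), $\tau$ is surjective.

\emph{Necessity in} (1). Suppose that $\rk\Gamma\ge3$ and that $Z(f)$ is not flat. Take $\Gamma_0$ with $d\ge3$. By (a) and Lemma \ref{l:cut}, there are $r\in R_d$ coprime to $F$ and a cell in $Z(F,r)$ that lies in no wall. By analyticity, some $f(\cdot,\chi)$ vanishes on this cell. Choose $\varphi$ as in Lemma \ref{l:decay} with $\int\varphi=1/2$. Define $v\in\CC_0(\Gamma)$ by
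\[
v_{(n,\gamma)}:=\re\big(\chi(\gamma)\mu^\varphi_n\big)\quad\text{for }(n,\gamma)\in\Z^d\times G,
\]
and $v:=0$ outside $\Gamma_0$. As in \eqref{e:mu}, $vf^*=vr^*=0$. The endomorphism $x\mapsto xr^*$ of $X_f$ is surjective by \eqref{e:zd} and \eqref{e:induced}, and it kills the nonzero homoclinic point $\pi(v)$.

\emph{Necessity in} (2). Suppose that $Z(f)$ contains a wall, and take $\Gamma_0$ as in (c). With $g$ as in Proposition \ref{p:linear}(3), the endomorphism $x\mapsto xg^*$ of $X_f$ is pre-injective and not surjective.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:Zd}]
Every nonzero $f\in R_d$ is regular. By Lemma \ref{l:unique}, (we-1) holds if and only if $Z(f)$ is flat. By Subsection \ref{ss:walls}, $Z(f)$ contains a wall if and only if $f$ has a factor of the stated form.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:harmonic}]
If $\Gamma$ is not virtually $\Z$ or $\Z^2$, then $f$ is weakly expansive \cite[Proposition 3.14]{CCL}, and Theorem \ref{t:we} applies.

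Otherwise $\Gamma$ has a normal subgroup $\Z^d$ of finite index, with $d\in\{1,2\}$. The element $f=f^*$ is regular by \cite[Lemma 3.13]{CCL}. Let $F\ne0$ be the determinant of right multiplication by $f$ on the free left $R_d$-module $\Z[\Gamma]$. A point $z\in\Sb^d$ lies in $Z(F)$ if and only if some nonzero $v\colon\Gamma\to\C$ satisfies $vf^*=0$ and $v_{u^n\gamma}=z^nv_\gamma$ for all $n,\gamma$. For such a $v$ the function $|v|$ attains its maximum, so $v$ is constant by the maximum principle. Thus $Z(F)=\{(1,\dots,1)\}$.

Apply Proposition \ref{p:linear} with $Q=M_f$. Together with Theorem \ref{t:reduction}, it gives the Moore property, and also the Myhill property when $d=2$, exactly as in the preceding proof. If $d=1$, then $r:=2-u_1-u_1^{-1}$ is central in $\Z[\Gamma]$ and not coprime to $F$. By \eqref{e:zd}, the endomorphism $x\mapsto rx$ is not surjective. It is pre-injective, because $r=-u_1^{-1}(1-u_1)^2$ and $u_1$ fixes no nonzero homoclinic point.
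\end{proof}

\section{Concluding remarks}\label{s:final}

\subsection{Two examples}

\begin{example}
Let $f=3-u_1-u_1^{-1}-u_2-u_2^{-1}$. Its zero-set in $\Sb^2$ is the strictly convex oval $\cos t_1+\cos t_2=3/2$, which meets every wall in a finite set. So $f$ is toral and does not satisfy (we-1). Nevertheless, over $\Z^2$ the system $X_{kf}$ has the Moore-Myhill property for every integer $k\ge1$. It is disconnected for $k\ge2$. If $f$ is regarded as an element of $\Z[\Z^3]$, the Myhill property persists and the Moore property fails.
\end{example}

\begin{example}
The polynomial $f=2-u_1-u_2-u_3\in R_3$ is irreducible. It is atoral, because $f^*\notin(f)$ vanishes on $Z(f)$. The common zeros of $f$ and $f^*$ in $(\C^\times)^3$ are the ordered triples of roots of
\[
y^3-2y^2+2py-p,\qquad p\in\C^\times.
\]
This cubic is irreducible over $\C(p)$, and as $p\to\infty$ its roots are asymptotic to $1/2$ and $\pm\sqrt{-2p}$. So its Galois group is $S_3$, and the common zeros form an irreducible curve. If $z^n$ is constant on this curve, the asymptotics give $n_i+n_j=0$ for all $i\ne j$, whence $n=0$. So every wall meets the infinite set $Z(f)$ in a finite set.

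It follows that $X_f$ has the Myhill property but not the Moore property. Explicitly, $x\mapsto xf$ is surjective by \eqref{e:zd} and not pre-injective by Lemma \ref{l:unique}. Thus the hypothesis on the zero-set in \cite[Theorem 1.5]{CCL} cannot be omitted.
\end{example}

\subsection{What remains open}
We do not know whether Theorem \ref{t:we} holds for all amenable groups. Lemma \ref{l:duality} does not. In the group $\langle a,t\mid tat^{-1}=a^2\rangle$, take $f=1-a$, $r=t^{-1}$, and $s=t^{-1}(1+a)$. Right multiplication by $r$ identifies left cosets of $\langle a\rangle$ in pairs. Left multiplication by $s$ sends distinct right cosets to sums of disjoint pairs of right cosets, so it is injective. This $f$ is not weakly expansive, so it gives no counterexample to the extension of Theorem \ref{t:we}.

When $\Gamma$ is Abelian and $f$ is a zero-divisor, we have shown that the Moore property, and with it the Garden of Eden theorem, fails. We have not determined when the Myhill property alone holds in that case.

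\end{document}
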